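\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\def\d{\delta}
\def\ve{\varepsilon}
\def\la{\lambda}
\def\vp{\varphi}
\def\s{\sigma}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\DeclareMathOperator\Bin{Bin}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\re{Re}

\begin{document}
\title{Global Asymptotics of the Maximal Probability\\ that $k$-wise Independent Bits Are All One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M(n,k,p)$ be the largest probability with which $n$ bits, $k$-wise independent and each of mean $p$, can all equal one. Using a Gamma-function factor introduced by Wang and Wong for the Meixner polynomials, we determine $M(n,k,p)$ up to an absolute constant for all $n$, $k$ and $p$. This closes the gap left by Peled, Yadin and Yehudayoff [Random Structures Algorithms {\bf 38} (2011), 502--525]. For fixed $p$ we also find the exact asymptotic constant, away from one transition point. The known upper bound is asymptotically exact when $k=o(n)$, but exponentially too large when $2p<\lim k/n<1$.
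\end{abstract}

\noindent{\bf AMS Subject Classification:} Primary 60E15; Secondary 41A60, 33C45.

\noindent{\bf Keywords:} Global asymptotics; $k$-wise independence; discrete moment problem; Gamma function.

\section{Introduction}

This paper is concerned with an extremal problem for random bits of limited independence. Such bits are a basic tool in derandomization, and they are closely tied to orthogonal arrays and linear codes; see \cite{BGP,PYY}.

Let $1\le k<n$, $0<p<1$ and $q:=1-p$. Random bits $X_1,\dots,X_n$ with $\P(X_j=1)=p$ are called $k$-wise independent if any $k$ of them are independent. We study
\begin{equation}
M=M(n,k,p):=\max\P(X_1=\dots=X_n=1),
\end{equation}
where the maximum is over all such joint distributions.

By linear programming, Boros and Pr\'ekopa \cite{BP} obtained closed forms for small $k$. From the classical moment problem, Benjamini, Gurel-Gurevich and Peled \cite{BGP} derived for even $k$ the bound
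\begin{equation}\label{BGP}
M\le\widetilde M:=\frac{p^n}{\P(\Bin(n,q)\le k/2)}.
\end{equation}
By perturbing the zeros of an extremal polynomial, Peled, Yadin and Yehudayoff \cite{PYY} showed that (\ref{BGP}) is asymptotically sharp for fixed $k$. With $y=(npq-1)/k$ sufficiently large, they also proved
\begin{equation}\label{PYY}
M\ge\frac ck\exp\Big\{-Ck\,e^{-\sqrt{\log y\log\log y}}\Big\}\widetilde M.
\end{equation}
More recently, Berend, Ernst, Kontorovich and Kumar \cite{BEKK} found exact formulas for $p$ near $0$ and near $1$. Lower bounds for the related linear program of Delsarte are given in \cite{NS}. As far as we know, two questions left by \cite{PYY} have remained open. What is the true size of $M/\widetilde M$, for which (\ref{PYY}) leaves an exponential gap when $k$ is proportional to $n$? And how large is $M$ when $k$ exceeds a small multiple of $npq$?

We shall answer both questions. An explicit quantity $M^*$ is defined in (\ref{Mstar}), and we prove that $cM^*\le M\le M^*$ for all $n,k,p$, with $c>0$ absolute. For even $k\le2np$ one has $M^*=\widetilde M$. For $k\ge2np$, the order of $M$ is
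\[
p^kq^{n-k}\big(1+\sqrt{(n-k)p(q-p)}\,\big).
\]
For fixed $p$ we also evaluate the limit of $M/M^*$, which lies between $\frac12$ and $1$.

Our approach is to encode a distribution by a polynomial $Q$ of degree $n-k-1$. The function $(-p/q)^xQ(x)$ must be at least $-1$ at $x=1,\dots,n$, and $Q(0)$ is to be made large. Such a polynomial should vanish at all the nodes of a ``saturated'' interval beginning at $x=1$. When $k\ge 2np$, its zeros are in fact distributed like those of the Meixner polynomials with parameter $(p/q)^2$. The value we need is therefore taken at the very end of a saturated interval, where the usual approximation by a logarithmic potential fails. Wang and Wong \cite{WW} met this difficulty for the Meixner polynomials. They introduced a Gamma-function factor $D$, which carries a single asymptotic formula through the endpoint; see also \cite{LW}. The same factor will be used here, both for $Q$ and for the binomial weight.

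The Riemann--Hilbert analysis of \cite{WW} does not apply directly, since our polynomials are not orthogonal and our estimates must be uniform in three parameters. Instead we prescribe the zeros by discretizing an equilibrium measure, following Totik \cite{To} and Rakhmanov \cite{Ra}, and compare them with equally spaced zeros. To reach the exact constant we then add higher harmonics, which on the integers cannot be distinguished from oscillations of lower frequency.

Section 2 reduces the problem to the construction of test polynomials. Section 3 collects the auxiliary functions, and the polynomials are built in Section 4. The theorems are stated and proved in Section 5, where they are also compared with the earlier results. Throughout, $c$ and $C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$. The constants are absolute except in limit statements, where they may depend on the data held fixed.

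\section{Standard formulation of the moment problem}

Let $Y$ be the number of bits equal to zero, and put
\begin{equation}
m:=n-k-1,\qquad w(x):=\binom nxq^xp^{n-x},\qquad B_d:=\P(\Bin(m+1+2d,q)\le d).
\end{equation}
The next two propositions are forms of the duality used in \cite{BGP,PYY}.

\begin{prop}\label{upper}
Let $0\le d\le k/2$ be an integer and $n':=m+1+2d$. If a polynomial $P$ of degree at most $2d$ is nonnegative on $\{0,\dots,n'\}$ and $P(0)>0$, then
\begin{equation}\label{up}
M\le p^n\sum_{x=0}^{n'}\binom{n'}x\Big(\frac qp\Big)^x\frac{P(x)}{P(0)}.
\end{equation}
Moreover, $M\le p^n/B_d$.
\end{prop}

\begin{proof}
Condition on the last $k-2d=n-n'$ bits being one, an event of probability $p^{n-n'}$. The other $n'$ bits are then $2d$-wise independent with mean $p$. Their number of zeros $Y'$ has binomial moments up to order $2d$, and $\P(Y'=0)\le\E P(Y')/P(0)$ gives (\ref{up}).

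Next let $A:=\sum_{I}\prod_{j\in I}(X_j-p)/p$, summed over $I\subset\{1,\dots,n'\}$ with $|I|\le d$. Both $\E A^2$ and the value of $A$ on $\{Y'=0\}$ equal $\sum_{j\le d}\binom{n'}j(q/p)^j=B_d/p^{n'}$. Hence $\P(Y'=0)\le p^{n'}/B_d$.
\end{proof}

\begin{prop}\label{lower}
Let $h(x)=(-p/q)^xQ(x)$, where $Q$ is a real polynomial of degree at most $m$. If $h\ge-1$ on $\{0,\dots,n\}$, then there are $k$-wise independent bits of mean $p$ with $\P(Y=0)=p^n(1+h(0))$.
\end{prop}

\begin{proof}
For $0\le j\le k$ we have $\sum_x(-1)^x\binom nxQ(x)x^j=0$. Thus $w(1+h)$ is a probability distribution with the same moments as $w$ up to order $k$. Draw $Y$ from it and place $Y$ zeros uniformly at random. Any $j\le k$ given bits then vanish with probability $\E\binom Yj/\binom nj=q^j$, which is $k$-wise independence.
\end{proof}

To optimize $d$, let $Z$ have the law $\Bin(m+1+2d,q)$. Then
\[
B_{d+1}-B_d=p^2\,\P(Z=d+1)-q^2\,\P(Z=d),
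\]
which has the sign of $mp-(d+1)(q-p)$. Accordingly, we define
\begin{equation}\label{delta}
\d_0:=\begin{cases}mp/(q-p),&p<\frac12,\\ \infty,&p\ge\frac12,\end{cases}
\qquad \d:=\min\Big\{\Big\lfloor\frac k2\Big\rfloor+\frac12,\ \d_0\Big\},\qquad N:=m+2\d.
\end{equation}
The best choice is $d=\lfloor\d\rfloor$, and it gives
\begin{equation}\label{Mstar}
M\le M^*:=p^n/B_{\lfloor\d\rfloor}.
\end{equation}
Note that $\d\le Np$ always. If $\d=\d_0$, then $\d=Np$. Otherwise $N=n$ for even $k$, and $N=n-1$ for odd $k$.

\section{Auxiliary functions}

We begin with the function of \cite[(3.20)]{WW}, taken with $\beta=1$ and a real argument:
\begin{equation}\label{D}
D(s):=\frac{e^s\,\Gamma(s+\frac12)}{\sqrt{2\pi}\,s^s}\quad(s>0),\qquad
D(s):=\frac{\sqrt{2\pi}\,e^s(-s)^{-s}}{\Gamma(\frac12-s)}\quad(s<0).
\end{equation}
By Stirling's formula, $D\asymp1$ and $D(s)\to1$ as $|s|\to\infty$. Also $D(-\frac12)=1/D(\frac12)=\sqrt{\pi/e}$. For an integer $K\ge1$, the product below equals $\Gamma(K-s+\frac12)/\Gamma(\frac12-s)$, so the reflection formula gives
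\begin{equation}\label{model}
\prod_{j=1}^K\Big(j-\frac12-s\Big)\,e^{-\int_0^K\log|s-y|\,dy}
=D(s)D(K-s)\times\begin{cases}1,&s<0,\\2\cos\pi s,&0<s<K.\end{cases}
\end{equation}

For $s>0$, write $N_s:=m+2s$ and define
\begin{equation}\label{psi}
\psi(s):=s\log\frac s{N_sq}+(m+s)\log\frac{m+s}{N_sp},\qquad
\la(s):=\frac{(N_sq-s)^2}{N_spq},\qquad
\ve(s):=\frac{\sqrt{s(m+s)}}{N_s\sqrt{pq}}.
\end{equation}
Differentiation and the inequality $\log y\le y-1$ show that
\begin{equation}\label{psi2}
\psi'(s)=2\log\ve(s),\qquad \psi(s)\le\la(s),\qquad \ve(\d_0)=1\ \text{ if }0<\d_0<\infty.
\end{equation}
When no argument is shown, $\psi$, $\la$ and $\ve$ are evaluated at $\d$.

\begin{lem}\label{tail}
Let $s=d+\frac12\le N_sq$, where $d\ge0$ is an integer. If $s\le N_sp$, then
\[
B_d\ge ce^{-\psi(s)}/(1+\sqrt{\la(s)}\,).
\]
If $p$ is fixed and $s,\la(s)\to\infty$, then $B_d\sim e^{-\psi(s)}/\sqrt{2\pi\la(s)}$.
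\end{lem}

\begin{proof}
Write $K=N_s$, and let $\psi_u$ be $\psi(s)$ with $(q,p)$ replaced by $(u,1-u)$. In the beta integral for $B_d$ substitute $dz=\sqrt{K/(u(1-u))}\,du$, with $z=0$ at $u=q$. By (\ref{D}),
\[
B_d=\frac{K!}{d!\,(K-d-1)!}\int_q^1u^d(1-u)^{K-d-1}du
=\frac{K!\,e^KK^{-K-1/2}}{2\pi D(s)D(K-s)}\int_{u=q}^{u=1} e^{-\psi_u}dz.
\]
The last prefactor is $\asymp1$, and it tends to $(2\pi)^{-1/2}$ as $s\to\infty$. We have $d\psi_u/dz=\sqrt{\la(s)}$ at $z=0$, and
\[
0<\frac{d^2\psi_u}{dz^2}=\frac s{2Ku}+\frac{K-s}{2K(1-u)}\le\frac1{1-u}.
\]
The interval $q\le u\le1-p/2$ has $z$-length at least $\frac12\sqrt{Kp}$. Therefore
\[
\int_0^{\sqrt{Kp}/2}e^{-\sqrt{\la(s)}\,z-z^2/p}\,dz\le e^{\psi(s)}\int e^{-\psi_u}dz\le\la(s)^{-1/2},
\]
and the second assertion follows. If $s\le Kp$, then $Kp\ge\frac12$. In that case also $1/p\le4(1+\la(s))$, because $Kq-s\ge K/2$ when $p<\frac14$. This gives the first assertion.
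\end{proof}

Next we describe the zero distributions. For this purpose $\d$ may be any real number such that, with $N=m+2\d$,
\begin{equation}\label{range}
0<\d\le Np\qquad\text{and}\qquad\d<Nq.
\end{equation}
Put
\[
a:=\big(\sqrt{q(N-\d)}-\sqrt{p\d}\,\big)^2,\qquad b:=\big(\sqrt{q(N-\d)}+\sqrt{p\d}\,\big)^2,\qquad L(t):=Nq-\d+(p-q)t.
\]
Then $L>0$ on $[0,N)$, and
\begin{equation}\label{ab}
L(t)^2-4pqt(N-t)=(t-a)(t-b),\qquad \sqrt{ab}=Nq-\d,\qquad b-a=4Npq\ve.
\end{equation}
Hence $0<a<b\le N$, with $b=N$ if $\d=Np$. On $(0,N)$ we define
\begin{equation}\label{f}
f(t):=\frac2\pi\arcsin\min\Big\{1,\frac{L(t)}{2\sqrt{pqt(N-t)}}\Big\},\qquad\rho(t):=\frac{1-f(t)}2.
\end{equation}
Thus $f=1$ outside $(a,b)$, while $\cot\pi\rho=L/\sqrt{(t-a)(b-t)}$ inside. The function $\rho$ is the zero density of the Krawtchouk polynomials; cf.\ \cite{DS}. Write $U^g(t):=\int\log|t-y|\,g(y)\,dy$, and set
\begin{equation}\label{G}
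G(t):=U^f(t)-U^f(a)-(t-a)\log(q/p).
\end{equation}
Let $R(z)$ be the branch of $\sqrt{(z-a)(z-b)}$ off $[a,b]$ that is positive for $z<a$.

\begin{prop}\label{equil}
We have $\int f=m$ and $\int\rho=\d$. Furthermore:
\begin{enumerate}[(G1)]
\item $G=0$ on $[a,b]$, and $G'=\log|(L-R)/(L+R)|$ elsewhere;
\item on $[0,N]$ we have $G(t)\ge\dist(t,[a,b])^2/N$;
\item if $\d=Np$, then $G'(t)\le-2(q-p)\sqrt{1-N/t}$ for $t>N$;
\item $G(0)=\psi$, and $G(-\frac12)\ge\psi+\frac12\log(2e\la)-\frac1{8N}$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{ab}), the function
\[
H(z):=-\frac qp\,\frac{L-R}{L+R}=\frac{(L-R)^2}{4p^2z(z-N)}
\]
is analytic and zero-free off $[0,N]$. At infinity $L-R=2p(z-\d)+O(1/z)$, so $H=1+m/z+O(z^{-2})$. It has a simple zero at $0$ and is negative on $(0,a)\cup(b,N)$. Its boundary value from above on $(a,b)$ is $(q/p)e^{-i\pi f}$. Hence the branch of $\log H$ vanishing at infinity has imaginary part $\mp\pi f$ on the two sides of $(0,N)$, and Cauchy's formula gives $\log H(z)=\int f(y)(z-y)^{-1}dy$. This proves the statements on the masses, and (G1).

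On $(0,N)\setminus[a,b]$, the function $G$ increases away from $[a,b]$, and $|G'|\ge2|R|/L\ge2\dist(t,[a,b])/N$. This is (G2). In (G3) we have $L=-(q-p)(t-N)$ and $R<L<0$, so $G'\le-2L/R$, as required.

Now $G(0)=\int_0^a\log\frac{L+R}{L-R}\,dt$. With $N$ fixed, its derivative in $\d$ is
\[
-2\int_0^a\frac{dt}{R}=-2\log\frac{\sqrt b+\sqrt a}{\sqrt b-\sqrt a}=\log\frac{p\d}{q(N-\d)},
\]
and its limit as $\d\to0$ is $\int_0^{Nq}\log\frac{q(N-t)}{pt}dt=-N\log p$. Integration gives $G(0)=\psi$. At $t=-s<0$ we have $R\ge\sqrt{ab}+s$ and $L\ge\sqrt{ab}-s$. Thus
\[
-G'(-s)=\log\frac{(L+R)^2}{4pqs(N+s)}\ge\log\frac\la s-\frac sN,
\]
and (G4) follows on integrating over $0<s<\frac12$.
\end{proof}

Our last function is needed only for the exact constant. Let $\mathbb I$ consist of $0$ and the irrational numbers in $(0,\frac12)$, and let $\|\cdot\|$ be the distance to $\Z$. Given $\rho>0$, call an integer $j\ge2$ {\it low} if $\|j\rho\|<\rho$, and {\it high} if $\|j\rho\|>\rho$. For $\rho=0$, every $j\ge2$ is called high. We consider finite sums satisfying, for all real $u$,
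\begin{align}
T^+(u)&=\theta^++\cos2\pi u+\sum_{j\ \rm low}c_j^+\cos2\pi ju\ \ge0,\label{Tp}\\
T^-(u)&=2\theta^-\cos2\pi u+\sum_{j\ \rm high}c_j^-\cos2\pi ju\ \ge-1.\label{Tm}
\end{align}
For $\rho\in\mathbb I$, let $\Theta(\rho)$ be the infimum of $\theta^+$ in (\ref{Tp}).

\begin{prop}\label{Theta}
The number $\Theta(\rho)$ is also the supremum of $\theta^-$ in (\ref{Tm}). The function $\Theta$ is continuous on $\mathbb I$, with $\Theta(0)=1$ and $\frac12\le\Theta(\rho)<1$ for $\rho>0$. For irrational $\rho$,
\begin{equation}\label{Thetaf}
\Theta(\rho)=\lim_{r/s\to\rho}\ \frac1{2s}\sum_{x=1}^{s}\prod_{j=1}^r
4\sin\frac{\pi(x-\lfloor js/r\rfloor)}s\,\sin\frac{\pi(x-1-\lfloor js/r\rfloor)}s,
\end{equation}
where $r/s$ runs through reduced fractions.
\end{prop}

\begin{proof}
Integrating $T^+(u)(1+T^-(u+\frac12))$ over a period gives $\theta^-\le\theta^+$. Conversely, apply the Hahn--Banach theorem with the sublinear functional $\max$. It yields a probability measure on $\mathbb R/\Z$ that annihilates the low cosines and integrates $\cos2\pi u$ to $-\Theta$. We may take it even. Its Fej\'er means, shifted by $\frac12$, have the form $1+T^-$ with $\theta^-\to\Theta$. Given sums $T^\pm$ remain admissible when $\rho$ changes slightly, so $\Theta$ is continuous.

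The choices $T^-=\cos2\pi u$ and $T^+=1+\cos2\pi u$ show that $\frac12\le\Theta\le1$, and clearly $\Theta(0)=1$. If $\rho>0$, there is a low $j$. Then $1+\cos2\pi u+c(-1)^j\cos2\pi ju$ is strictly positive for small $c>0$, so $\Theta<1$.

Let $2r<s$. Consider real trigonometric polynomials $T(x)$ of period $s$ and degree $r$ that are nonnegative on $\Z$. Let $\Theta_{r,s}$ be the least ratio of the constant term to the amplitude of the top harmonic. For $r/s$ near $\rho$, the function $T^+(rx/s)$ agrees on $\Z$ with such a polynomial, so $\Theta_{r,s}\le\theta^+$. Summing $T(x)(1+T^-(rx/s+\tau))$ over a period, with a suitable phase $\tau$, gives $\Theta_{r,s}\ge\theta^-$. Hence $\Theta_{r,s}\to\Theta(\rho)$.

It remains to evaluate $\Theta_{r,s}$. With the constant term fixed, we maximize a convex function on a polytope, so an extremal $T$ may be taken at a vertex. It then has $2r$ integer zeros per period. These are simple and there are no others, so they form disjoint pairs $\{z_j,z_j+1\}$, with $z_j$ increasing and $z_{j+r}=z_j+s$. Apply linear programming duality to the top coefficient in the extremal phase. This gives a measure $\mu\ge0$ on the zeros whose Fourier coefficients of orders $1,\dots,r-1$ vanish, while that of order $r$ does not.

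For an integer $0<y<s$, the difference between $\mu$ and its translate by $y$ is nonzero, and it annihilates all degrees below $r$. So it has at least $2r$ sign changes per period. Among $2r$ points of alternating sign, no two positive ones are adjacent integers. Thus there is one in each pair, and likewise one negative point in each translated pair. It follows that $z_j\le z_{j+e}+y\le z_{j+1}$ for all $j$, with an integer $e$ depending on $y$.

Consequently, for fixed $0<l<r$, no integer lies strictly between two of the differences $z_{j+l}-z_j$. Each of them therefore differs from their mean $ls/r$ by less than $1$. Renumber and translate so that $z_j-js/r$ is largest at $j=0$ and $z_0=0$. Then $z_j=\lfloor js/r\rfloor$, and $T$ is a multiple of the product in (\ref{Thetaf}), whose top harmonic has amplitude $2$.
\end{proof}

Zeros arranged in such pairs also occur in the discrete Fej\'er problem; see Ivanov \cite{Iv}. For $0\le\ve\le1$ we now define
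\begin{equation}\label{S}
S(\ve):=\exp\Big\{\frac1\pi\int_0^\pi\log\Theta\Big(\frac1\pi\arg(1+\ve e^{i\vartheta})\Big)d\vartheta\Big\}.
\end{equation}
The integrand is defined outside a countable set. We have $S(0)=1$, and $\frac12\le S(\ve)<1$ for $\ve>0$.

\section{Construction of test polynomials}

Let $g$ be positive and continuous on an interval $(y_0,y_1)$, with integer mass $K\ge1$. Put $\zeta(y):=\log\frac{y-y_0}{y_1-y}$. We call $g$ {\it regular} if $\log g=g_1+g_2$, where $|g_1(y)-g_1(s)|\le\frac12|\zeta(y)-\zeta(s)|$ for all $y,s$, and $g_2$ has total variation at most $1$. Define
\begin{equation}
F_g(t):=\int_{y_0}^tg,\qquad \Omega_g(t):=\prod_{j=1}^K(t_j-t),\quad\text{where } F_g(t_j)=j-\tfrac12.
\end{equation}
The intervals $I_j:=F_g^{-1}[j-1,j]$ are called {\it cells}, and $h_j$ denotes the length of $I_j$.

The density $f$ is regular on $(0,N)$. Indeed, the quotient in (\ref{f}) is a nonnegative combination of $e^{\pm\zeta/2}$. If $z$ is its minimum with $1$, we may take $g_1=\log z$. Since $z$ has at most two monotone pieces, $g_2$ then has variation at most $2\log\frac\pi2<1$. Similarly, $\cot\pi\rho$ is such a combination on $(a,b)$, and $|d\log\rho/d\log\cot\pi\rho|\le1$. So $\rho$ is regular on $(a,b)$, with $g_2=0$, when $\d$ is an integer.

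\begin{lem}\label{disc}
There is an absolute constant $C_0\ge1$ such that every regular $g$ satisfies
\begin{equation}\label{crude}
|\Omega_g(t)|\le C_0e^{U^g(t)}\quad(t\in\mathbb R),\qquad \Omega_g(t)\ge C_0^{-1}e^{U^g(t)}\quad(t\le y_0).
\end{equation}
Suppose that $g$ and $\ell>0$ vary so that $\max h_j=o(\ell)$. Then, uniformly in $t$,
\begin{equation}\label{sharp}
\Omega_g(t)=e^{U^g(t)+o(1)}\times
\begin{cases}
1&\text{if } t\le y_0-c\ell,\\
D(t-y_0)&\text{if $t<y_0$ and $g=1$ on }(y_0,y_0+c\ell),\\
2\cos\pi F_g(t)&\text{if $|g'|\le Cg/\ell$ on }[t-c\ell,t+c\ell]\subset(y_0,y_1).
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Regularity gives $g(y)\le g(s)\exp(1+\frac12|\zeta(y)-\zeta(s)|)$. Averaging over $s$ in the middle half of $I_j$, we obtain
\begin{equation}\label{cell}
g(y)\le C\big(h_j\dist(y,\partial I_j)\big)^{-1/2},\qquad y\in I_j.
\end{equation}
Integrating over $y$ instead gives $F_g(s)\le C(s-y_0)g(s)$ on the left half of $(y_0,y_1)$, and the symmetric bound on the right half. Hence $\zeta'\le Cg/\min(F_g,K-F_g)$. Let $\omega_j$ be the oscillation of $\log g$ on $I_j$ for $1<j<K$, and put $\omega_j=0$ otherwise. Then $\omega_j$ is at most $C/\min(j-1,K-j)$ plus the variation of $g_2$ on $I_j$. Therefore $\sum\omega_j^2\le C$.

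Fix $t$, let $I_{j_0}$ be the nearest cell, and put $d_j:=\dist(t,I_j)$ and $\tau_j:=h_j/d_j$. We have
\[
\log|\Omega_g(t)|-U^g(t)=\sum_je_j,\qquad e_j:=\log|t-t_j|-\int_{I_j}\log|t-y|\,g(y)\,dy.
\]
By (\ref{cell}), $e_j=\log\frac{|t-t_j|}{d_j+h_j}+O(1)$ and $\dist(t_j,\partial I_j)\ge ch_j$. So $e_j\le C$ always, and $|e_j|\le C$ unless $t$ is interior to $I_j$. We use this for $j=1,K$ and for $|j-j_0|\le1$.

For any other $j$, the derivative $1/g$ of the inverse of $F_g$ oscillates by at most $C\omega_jh_j$ on $[j-1,j]$. Thus $|\int_{I_j}(y-t_j)g\,dy|\le C\omega_jh_j$, and Taylor's formula yields
\begin{equation}\label{ej}
|e_j|\le C(\omega_j\tau_j+\tau_j^2).
\end{equation}
Let $\omega_j^*:=\sup_{l\ge1}l^{-1}\sum_{|s-j|\le l}\omega_s$. The Hardy--Littlewood maximal theorem gives $\sum(\omega_j^*)^2\le C$. Take $l=\min(|j-j_0|-1,\lceil1/\omega_j^*\rceil)$. On $I_j$ and the next $l$ cells towards $I_{j_0}$, the function $\log g$ oscillates by at most $l\omega_j^*\le C$. These cells have comparable lengths, so $d_j\ge clh_j$. Hence $\tau_j\le C(|j-j_0|^{-1}+\omega_j^*)$. The sum of (\ref{ej}) is therefore bounded, which proves (\ref{crude}).

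Now let $\max h_j=o(\ell)$. Over the cells with $d_j\ge c\ell/2$ we have $\sum\tau_j^2\le C\max h_j/\ell\to0$. These cells contribute $o(1)$, by (\ref{ej}) and, for the end cells, by the trivial bound $|e_j|\le\tau_j$. This proves the first case of (\ref{sharp}). In the second case $\ell\to\infty$, and the first $\lfloor c\ell\rfloor$ cells are evaluated exactly by (\ref{model}).

In the third case the remaining cells have comparable lengths, so $\tau_j\le C/|j-j_0|$ for $|j-j_0|>1$. Those with $|j-j_0|>T$ thus contribute $O(T^{-1/2})$. For fixed $T$, the function $\log(|t-y|/|F_g(t)-F_g(y)|)$ is constant up to $o(1)$ as $y$ ranges over the $2T+1$ central cells. By (\ref{model}), these cells contribute
\[
\log|2\cos\pi F_g(t)|+\log\big(D(s)D(2T+1-s)\big)+o(1)
\]
for some $s\in[T,T+1]$. Let $T\to\infty$, and note that $\Omega_g$ has the sign of $\cos\pi F_g$.
\end{proof}

\begin{prop}\label{unif}
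Let $\d$ be given by (\ref{delta}), and suppose that $0<\d<Nq$. There is a function $h$ as in Proposition \ref{lower} with $h(0)\ge c\sqrt\la\,e^\psi$. If $k$ is even, then also $|h|\le1$ on $\{1,\dots,n\}$.
\end{prop}

\begin{proof}
With $t=x-\frac12$, put
\[
h(x):=C_0^{-1}(-1)^x\,\Omega_f(t)\,e^{G(t)-U^f(t)}.
\]
By (\ref{G}), this has the required form. The bound on $h(0)$ follows from (\ref{crude}) and (G4). For $1\le x\le n$ there are three cases.

Case I. If $t\in[a,b]$, then $|h(x)|\le1$ by (\ref{crude}) and (G1).

Case II. If $0<t<a$, then $F_f(t)=t$. If $b<t\le N$, then $N$ is an integer and $F_f(t)=m-N+t$. Either way $F_f(t)$ is a half-integer, so $h(x)=0$.

Case III. Let $t>N$. If $\d=\d_0$, then $G(t)\le0$ by (G3), and $|h(x)|\le1$. Otherwise $k$ is odd and $x=n$. Then $h(n)$ has the sign $(-1)^{n+m}=+1$.
\end{proof}

This is all that the uniform estimate requires. For the exact constant we need to adjust both the shape and the amplitude of the oscillation in (\ref{sharp}). We shall use a form of the Kusmin--Landau inequality. If a real sequence $\Psi_j$ has increments $\Delta_j$ with $\|\Delta_j\|\ge c\ve$ and $\sum|\Delta_{j+1}-\Delta_j|\le C\ve$, then
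\begin{equation}\label{KL}
\sum_{j_1\le j\le j_2}e^{2\pi i\Psi_j}=O(1/\ve).
\end{equation}
To see this, write each term as $(e^{2\pi i\Psi_{j+1}}-e^{2\pi i\Psi_j})/(e^{2\pi i\Delta_j}-1)$ and sum by parts.

\begin{lem}\label{mod}
Let $0<\ve\le1$ and $\ve\ell\to\infty$, and let $J$ be an interval of length $\asymp\ell$. Suppose that real functions $F,\Xi,\chi$ on $J$ satisfy
\[
F'\asymp1,\quad \chi=O(1),\quad F'',\chi'=O(1/\ell),\quad
\kappa:=\tfrac12+\Xi'/F'\in[c\ve,1-c\ve],\quad\kappa'=O(\ve/\ell).
\]
Suppose also that $\chi=0$ within distance $c\ell$ of $\partial J$. Then there is a rational function $W$, vanishing at infinity, such that uniformly
\[
W\cos\pi F=\chi e^{2\pi i\Xi}+o(1)\ \text{ on }J,\qquad W=o(1)\ \text{ on }\mathbb R\setminus J.
\]
Its poles are simple and lie among the points $t_j\in J$ where $F(t_j)=j-\frac12$.
\end{lem}

\begin{proof}
Put $\Psi:=\Xi+F/2$, so that $d\Psi/dF=\kappa$, and define
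\[
W(t):=\frac i\pi\sum_j\frac{\chi(t_j)\,e^{2\pi i\Psi(t_j)}}{F'(t_j)\,(t-t_j)}.
\]
Fix $T\ge1$. By (\ref{KL}) and summation by parts, the terms with $|t-t_j|\ge T/\ve$ contribute $O(1/T)$. This settles all $t$ at distance at least $c\ell/2$ from the support of $\chi$.

For the other $t$, put $z:=F(t)+\frac12$. Each remaining term differs by $O(T/\ell)$ from the corresponding term of
\[
\frac i\pi\chi(t)e^{2\pi i\Psi(t)}\sum_{j\in\Z}\frac{e^{2\pi i\kappa(t)(j-z)}}{z-j}
=\frac{\chi(t)e^{2\pi i\Xi(t)}}{\cos\pi F(t)}.
\]
This identity comes from the Fourier series of $e^{2\pi iz\kappa}$ on $0<\kappa<1$. The tail of this series is also $O(1/T)$. The total error is $O(1/T+T^2/(\ve\ell))$, and $T$ is arbitrary. At the points $t_j$ the statement follows by continuity.
\end{proof}

We write $\langle A\rangle:=\frac1\pi\int_{-1}^1A(v)(1-v^2)^{-1/2}dv$ for the mean with respect to the arcsine measure.

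\begin{lem}\label{amp}
Given $A\in C[-1,1]$, a real $\mu$ and $\eta>0$, there is $\s\in C_c^\infty(-1,1)$ with $\int\s=\mu$ and
$|U^\s-A+\langle A\rangle+\mu\log2|\le\eta$ on $[-1,1]$.
\end{lem}

\begin{proof}
Let $T_j$ be the Chebyshev polynomials. On $[-1,1]$, the potential of $T_j(v)/(\pi\sqrt{1-v^2})$ is $-T_j/j$ for $j\ge1$, and $-\log2$ for $j=0$. This solves the problem exactly for polynomial $A$, with $\s\in L^{3/2}$. The map $\s\mapsto U^\s$ is bounded from $L^{3/2}$ to $C[-1,1]$. It remains to approximate $A$ by a polynomial, and $\s$ by a function in $C_c^\infty$ of the same mass.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{H}
p\text{ is fixed},\qquad\d\to\infty,\qquad\d/N\to\gamma<q.
\end{equation}
Then $\ve\to\ve_*:=\sqrt{\gamma(1-\gamma)/(pq)}\in[0,1]$, and $a\asymp b\asymp\la\asymp N$. We take $\ell:=b-a$, so that $\ve\ell\asymp\d\to\infty$. The variable
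\[
v(t):=\frac{a+b}{b-a}-\frac{\Lambda}t,\qquad \Lambda:=\frac{2ab}{b-a}=\frac\la{2\ve},
\]
maps $[a,b]$ onto $[-1,1]$, with $v'\asymp1/\ell$. If $v=-\cos\vartheta$, then (\ref{ab}) gives
\begin{equation}\label{rhov}
1+\ve e^{i\vartheta}=\frac{\sqrt{ab}}{2Npq\,t}\Big(L+i\sqrt{(t-a)(b-t)}\Big),\qquad\text{so}\qquad
\rho=\frac1\pi\arg(1+\ve e^{i\vartheta}).
\end{equation}
For $v$ in a compact subset of $(-1,1)$ we thus have $f\asymp1$, $\rho\asymp\ve$ and $d\rho/dt=O(\ve/\ell)$. Moreover $\rho$ converges there to a function $\rho_*(v)$, and $\langle\log\Theta(\rho_*)\rangle=\log S(\ve_*)$.

With a fixed $\s\in C_c^\infty(-1,1)$ of mass $\mu$ we associate $\vp(t):=\s(v(t))v'(t)$. Since $|t-y|/y=t\,|v(t)-v(y)|/\Lambda$, we have
\begin{equation}\label{transfer}
U^\vp(t)-U^\vp(0)=U^\s(v(t))+\mu\log(t/\Lambda),\qquad t>0.
\end{equation}
Also $\vp=O(1/\ell)$, $\vp'=O(1/\ell^2)$ and $(U^\vp)'=O(1/\ell)$.

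Fix $0<\eta<\frac14$. For all but countably many $v$ we have $\rho_*(v)\in\mathbb I$. By Proposition \ref{Theta}, each such $v$ has a neighborhood on which one pair $T^\pm$ is admissible and $|\theta^\pm-\Theta(\rho_*)|<\eta$ almost everywhere. We may also require there that $j\rho_*\notin\Z$ for every low $j$ occurring in $T^+$. Choose finitely many disjoint compact intervals $J_\nu\subset(-1,1)$, each inside such a neighborhood, with pairs $T_\nu^\pm$. Choose smooth functions $0\le\chi_\nu\le1$ supported in their interiors. This can be done so that the set $\{\sum\chi_\nu=1\}$ has arcsine measure greater than $1-\eta$. We regard $J_\nu$ and $\chi_\nu$ also as intervals and functions in the variable $t$.

\begin{prop}\label{sharplow}
Under (\ref{H}), $M\ge(S(\ve_*)-o(1))\,p^n\sqrt{2\pi\la}\,e^\psi$.
\end{prop}

\begin{proof}
Put $\beta:=C_0^{-1}(1-\sum\chi_\nu)+2\sum\chi_\nu\theta_\nu^-$. Take $\s$ from Lemma \ref{amp} with $A=\log\beta$ and $\mu=0$, and let $g:=f+\vp$. The variation of $\log(g/f)$ tends to $0$, so $g$ is eventually regular, with mass $m$. Its cells have length $o(\ell)$. Indeed, $g\to1$ uniformly if $\ve_*=0$; otherwise $\ell\asymp N$, and $g(Ns)$ has a positive limit locally uniformly in $0<s<1$.

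Let $t=x-\frac12$ and $u:=\frac12(x-F_g(t))$, so that $u'=\rho-\vp/2$. For each high $j$ occurring in $T^-_\nu$, apply Lemma \ref{mod} on $J_\nu$ with
\[
F=F_g,\qquad\chi=\frac{\chi_\nu}\beta,\qquad\Xi=ju-\Big(\lfloor j\rho_*\rfloor+\frac12\Big)x,\qquad
\kappa=\frac{ju'-\lfloor j\rho_*\rfloor-u'}{1-2u'}.
\]
Here $\lfloor j\rho_*\rfloor$ is constant on $J_\nu$. If $\ve_*>0$, then $\kappa$ stays in a compact subset of $(0,1)$ because $j$ is high. If $\ve_*=0$, then $\kappa\asymp\ve$. In both cases $u''=O(\ve/\ell)$, so the lemma yields functions $W_{\nu j}$. Define
\[
h(x):=\frac{(-1)^x}2\,\Omega_g(t)\,e^{G(t)-U^g(t)}E(t)\Big(1+\sum_{\nu,j}c^-_{\nu j}\re W_{\nu j}(t)\Big),
\qquad E(t):=e^{\langle\log\beta\rangle+U^\vp(t)-U^\vp(0)}.
\]
The poles are cancelled by zeros of $\Omega_g$. Hence $h$ is $(-p/q)^x$ times a real polynomial of degree $m$. By (\ref{transfer}), $E\le e^\eta\beta$ on $[a,b]$. We now estimate $h(x)$ for $x=1,\dots,n$.

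Case I. Let $t\in J_\nu$. At integers $x$ we have $(-1)^x\cos\pi F_g=\cos2\pi u$ and $(-1)^xe^{2\pi i\Xi}=e^{2\pi iju}$. So (\ref{sharp}) and Lemma \ref{mod} give
\[
h(x)=\frac E\beta\Big\{\frac{1-\chi_\nu}{C_0}\cos2\pi u+\chi_\nu T_\nu^-(u)\Big\}+o(1)\ge-e^\eta-o(1).
\]

Case II. At the other points of $[a,b]$ we have $\beta=1/C_0$. By (\ref{crude}), $|h(x)|\le\frac12e^\eta+o(1)$.

Case III. If $t\in(0,N]\setminus[a,b]$, then $F_g=F_f$, and $h(x)=0$ as in Proposition \ref{unif}.

Case IV. Let $t>N$. If $\d\ne\d_0$, then $h(x)>0$ as in Proposition \ref{unif}. If $\d=\d_0$, then $b=N$ and $G(t)\le0$. For $t-N\le\sqrt N$ we have $E(t)\sim E(b)$, and the bound of Case II persists. For larger $t$, the function $E$ is bounded and $G(t)\to-\infty$ uniformly by (G3), so $h(x)=o(1)$.

At $x=0$ the second case of (\ref{sharp}) applies. By (G4) and $D(-\frac12)=\sqrt{\pi/e}$,
\[
h(0)\sim\tfrac12e^{\langle\log\beta\rangle}D(-\tfrac12)e^{G(-1/2)}\ge(1-o(1))\,e^{\langle\log(\beta/2)\rangle}\sqrt{2\pi\la}\,e^\psi.
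\]
Thus Proposition \ref{lower} eventually applies to $e^{-2\eta}h$. Finally, $\langle\log(\beta/2)\rangle\to\log S(\ve_*)$ as $\eta\to0$.
\end{proof}

\begin{prop}\label{sharpup}
Under (\ref{H}) with $\gamma>0$, $M\le(S(\ve_*)+o(1))\,p^n\sqrt{2\pi\la}\,e^\psi$.
\end{prop}

\begin{proof}
Let $\d_1:=\min\{\lfloor k/2\rfloor+1,\lfloor\d_0\rfloor\}$. Either $\d_1=\d+\frac12$, or both $\d$ and $\d_1$ are within $1$ of $\d_0$. In either case (\ref{psi2}) gives
\begin{equation}\label{shift}
e^{\psi(\d_1)}/\ve(\d_1)\sim e^{\psi(\d)},\qquad\text{and also}\qquad\la(\d_1)\sim\la(\d).
\end{equation}
The integer $\d_1$ eventually satisfies (\ref{range}), and it satisfies (\ref{H}) with the same $\gamma$. In the rest of this proof, $N,\rho,G,v,\psi,\la,\ve$ and the related quantities are formed with $\d_1$ in place of $\d$. Note that $\ell\asymp N$. We shall apply (\ref{up}) with $d=\d_1-1$ and $n'=N-1$, and we now write $t=x+\frac12$.

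Put $\beta:=1-\sum\chi_\nu^2+\sum\chi_\nu^2\theta_\nu^++2\eta$. Take $\s$ from Lemma \ref{amp} with
\[
A=\tfrac12\log\big(\beta\max\{\eta,\sqrt{1-v^2}\}\big),\qquad\mu=1.
\]
Then $g:=\rho-\vp$ is eventually regular on $(a,b)$, with mass $d$ and cells of length $o(\ell)$. Write $F=F_g$.

Let $j$ be $0$ or a low index occurring in $T_\nu^+$, and let $j'$ be the integer nearest to $j\rho_*$ on $J_\nu$. Since $|j\rho_*-j'|<\rho_*$, Lemma \ref{mod} applies on $J_\nu$ with $\chi=\chi_\nu$ and $\Xi=\frac12(jF-j'x)$. Call the resulting function $W_{\nu j}$. Let $W_0$ be obtained on a larger compact interval, with $\Xi=0$ and a cutoff $0\le\chi_0\le1$ that equals $1$ on every $J_\nu$. With $c_{\nu0}^+:=\theta_\nu^+-1$, define
\[
P(x):=\Omega_g(t)^2\,\Phi(t),\qquad \Phi:=1+\eta|W_0|^2+\frac12\sum_{\nu,j}c_{\nu j}^+\re\big(W_{\nu j}^2\big).
\]
On the real line this is a real polynomial of degree $2d$. At integers $x$ with $t\in[a,b]$,
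\begin{equation}\label{profile}
2\Phi\cos^2\pi F=\Big(1-\sum\chi_\nu^2\Big)(1+\cos2\pi F)+\sum\chi_\nu^2\,T_\nu^+(F)+2\eta\chi_0^2+o(1).
\end{equation}
On the intervals $J_\nu$ this is eventually positive. Everywhere else $\Phi\ge1-o(1)$. Hence $P\ge0$ on $\Z$, and $P(0)>0$.

By (\ref{D}), (\ref{G}) and $2\rho=1-f$, we have the exact relation
\[
\binom{N-1}x\Big(\frac qp\Big)^xe^{2U^\rho(t)}=\text{const}\cdot\frac{e^{-G(t)}}{D(t)D(N-t)}.
\]
Combine this with (\ref{transfer}), with $v'=\Lambda/t^2$, and with the first case of (\ref{sharp}) at $t=\frac12$. The sum in (\ref{up}) becomes $(1+o(1))\,2\Lambda D(\frac12)e^{G(1/2)}\,\Sigma$, where
\[
\Sigma:=\sum_{x=0}^{N-1}\frac{e^{-G(t)}}{D(t)D(N-t)}\cdot\frac{\Phi\,\Omega_g^2\,e^{-2U^g}}2\cdot e^{-2U^\s(v)}v'(t).
\]
The last factor equals $\Lambda^{-1}e^{2U^\vp(0)-2U^\vp(t)}=O(1/N)$. By Lemmas \ref{disc} and \ref{mod}, each term is therefore $O(e^{-G(t)}/N)$. In view of (G2), the terms with $t\notin[a+\xi\ell,b-\xi\ell]$ contribute $O(\xi)+o(1)$, for any fixed small $\xi>0$.

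In the other terms the first factor tends to $1$, and by (\ref{sharp}) the second is given by (\ref{profile}). Each nonconstant harmonic contributes $O(1/N)$, by (\ref{KL}) and summation by parts. What is left is a Riemann sum. Letting $\xi\to0$, we find
\[
\limsup\Sigma\le\int_{-1}^1\beta e^{-2U^\s}dv\le4\pi e^{2\langle A\rangle+2\eta}.
\]
Since $\langle\log\sqrt{1-v^2}\rangle=-\log2$, the right-hand side tends to $2\pi S(\ve_*)$ as $\eta\to0$.

For $0<t\le\frac12$, (G1) and (\ref{ab}) give $-G'(t)=\log(\la/t)+o(1)$. Hence $e^{G(1/2)}\sim e^\psi/\sqrt{2e\la}$, and
\[
2\Lambda D(\tfrac12)e^{G(1/2)}\sim\frac1{2\pi}\cdot\frac{\sqrt{2\pi\la}\,e^\psi}\ve.
\]
The assertion now follows from (\ref{shift}).
\end{proof}

\section{Main results}

Recall from (\ref{delta}) and (\ref{Mstar}) that
\[
M^*=\frac{p^n}{\P(\Bin(n-k+2d,q)\le d)},\qquad
d=\begin{cases}\lfloor k/2\rfloor,&p\ge\frac12,\\[2pt]
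\min\Big\{\lfloor k/2\rfloor,\Big\lfloor\dfrac{(n-k-1)p}{q-p}\Big\rfloor\Big\},&p<\frac12.\end{cases}
\]

\begin{thm}\label{main1}
There is an absolute constant $c>0$ such that, for all $1\le k<n$ and $0<p<1$,
\begin{equation}\label{m1}
cM^*\le M(n,k,p)\le M^*.
\end{equation}
In particular, $M\asymp\widetilde M$ for even $k\le2np$, and
\begin{equation}\label{m2}
M\asymp p^kq^{n-k}\big(1+\sqrt{(n-k)p(q-p)}\,\big)\qquad\text{for }k\ge2np.
\end{equation}
\end{thm}

\begin{proof}
The upper bound is (\ref{Mstar}). For the lower bound we distinguish three cases.

Case I. Let $\d<\frac12$. Then $2p(m+1)<1$ and $M^*=p^k$. Take
\[
h(x):=(q/p)^{m+1}(-p/q)^x\prod_{j=1}^m(1-x/j).
\]
It vanishes at $1,\dots,m$, and $|h(m+1)|=1$. For $x>m$ we have $|h(x+1)/h(x)|\le(m+1)p/q\le1$. Proposition \ref{lower} gives $M\ge p^kq^{m+1}\ge p^k/2$.

Case II. Let $\d\ge\frac12$ and $\d\ge Nq$. Then $q\le\d/N\le\frac12$ and $\d=d+\frac12$. Raising $q$ to $\d/N$ can only decrease $B_d$, so Lemma \ref{tail} gives $B_d\ge c$. Independent bits show that $M\ge p^n\ge cM^*$.

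Case III. Let $\frac12\le\d<Nq$, and put $s:=\lfloor\d-\frac12\rfloor+\frac12\in[\d/3,\d]$. Either $s=\d$ or $\d=\d_0$. In the latter event $\psi'\ge-\log9$ on $[s,\d]$ and $\la(s)\le3\la$, by (\ref{psi}) and (\ref{psi2}). Since $B_d\ge B_{s-1/2}$, Lemma \ref{tail} gives the first inequality in
\begin{equation}\label{chain}
M^*\le Cp^n(1+\sqrt\la)e^\psi\le C'p^n(1+\sqrt\la\,e^\psi)\le C''M.
\end{equation}
The second holds because $\psi\le\la$, and the third follows from Propositions \ref{lower} and \ref{unif}. This proves (\ref{m1}).

If $k$ is even and $p\ge\frac12$, then $M^*=\widetilde M$. Let $p<\frac12$. Then $k\le2np$ is equivalent to $k/2\le(m+1)p/(q-p)$. In this range, every integer $j$ with $\d_0<j\le k/2$ satisfies $0<j(q-p)-mp\le p$. The formula preceding (\ref{delta}) then gives
\[
1-\frac{B_j}{B_{j-1}}\le\frac{q\,(j(q-p)-mp)}{j}\le\min\Big\{\frac1{4j},\,q-p\Big\}.
\]
There are at most $1+p/(q-p)=q/(q-p)$ such $j$. Hence $B_{k/2}\asymp B_d$, that is, $M^*\asymp\widetilde M$.

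If $k\ge2np$, then $\d=\d_0$. In Case I, (\ref{m2}) is immediate. Otherwise Case III applies, with
\begin{equation}\label{meix}
e^\psi=(q/p)^m,\qquad\la=m(q-p)/(pq).
\end{equation}
So (\ref{chain}) gives $M\asymp p^kq^m(p+\sqrt{mp(q-p)})$. Since $mp\ge(q-p)/2$ here, this is (\ref{m2}).
\end{proof}

The proof also makes precise the identification of $M^*$ with $\widetilde M$ mentioned in Section 1. For even $k$ the two are equal when $k\le2(n-1)p$ or $p\ge\frac12$. In the remaining strip $2(n-1)p<k\le2np$ they agree up to an absolute factor.

\begin{thm}\label{main2}
Fix $p$, and let $\d$ and $N$ be given by (\ref{delta}). Suppose that $\d\to\infty$ and $\d/N\to\gamma$. If $\gamma>q$, then $M\sim M^*\sim p^n$. If $\gamma<q$, then
\begin{equation}\label{m3}
\frac{M(n,k,p)}{M^*}\longrightarrow S\bigg(\sqrt{\frac{\gamma(1-\gamma)}{pq}}\,\bigg),
\end{equation}
where $S$ is given by (\ref{Thetaf}) and (\ref{S}). In particular, if $k\ge2np$ and $n-k\to\infty$, then
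\begin{equation}\label{m4}
M\sim\exp\Big\{2\int_0^{1/2}\log\Theta(\rho)\,d\rho\Big\}\;p^kq^{n-k}\sqrt{\frac{2\pi(n-k)p(q-p)}{q^3}}.
\end{equation}
\end{thm}

The hypothesis holds whenever $k\to\infty$ and $k/n\to\alpha\in[0,1)$, with $\gamma=\min(\alpha/2,p)$.

\begin{proof}
If $\gamma>q$, then $B_d\to1$ by the law of large numbers, and $p^n\le M\le M^*$ gives the claim.

Let $\gamma<q$. Either $d+\frac12=\d$, or $d+\frac12$ is within $\frac12$ of $\d=\d_0$. So Lemma \ref{tail} and (\ref{psi2}) give $M^*\sim p^n\sqrt{2\pi\la}\,e^\psi$. The lower bound in (\ref{m3}) is now Proposition \ref{sharplow}. The upper bound is Proposition \ref{sharpup} if $\gamma>0$, and (\ref{Mstar}) if $\gamma=0$. For (\ref{m4}), take $\gamma=p$ and use (\ref{meix}) together with $\arg(1+e^{i\vartheta})=\vartheta/2$.
\end{proof}

The same construction locates the point at which the all-ones outcome can be excluded, a question also studied in \cite{BGP}.

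\begin{cor}
Let $p\ge\frac12$ and $1\le k<n$. There is an absolute constant $C$ with the following property. If $nq\ge k/2+C\sqrt k$, then there are $n$ bits, $k$-wise independent and of mean $p$, that are never all one. If $nq<k/2-\sqrt{k/2}$, there are no such bits.
\end{cor}

\begin{proof}
For the first statement we may replace $k$ by $k+1$ if necessary, and so assume that $k$ is even. When $C$ is large, so is $\la$. Proposition \ref{unif} then gives $h(0)\ge1$ and $|h|\le1$ on $\{1,\dots,n\}$. Apply Proposition \ref{lower} to $-h/h(0)$.

For the second, let $K_j$ be the orthonormal Krawtchouk polynomials for $w$, with $K_j(0)>0$. Their Jacobi matrix has diagonal entries $q(n-j)+pj$ and off-diagonal entries $-\sqrt{pq(j+1)(n-j)}$. Put $\phi_j:=\max(\lceil k/2\rceil-j,0)$ and $A:=\sum\phi_j\sqrt{w(j)}K_j$. The polynomial $(1-x)A(x)^2$ has degree at most $k$. Hence, for any $k$-wise independent bits,
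\[
\E\,(1-Y)A(Y)^2=\sum_jw(j)\phi_j^2-\sum_jq(n-j)w(j)(\phi_{j+1}-\phi_j)^2\ge(k/2-nq)^2-nq>0,
\]
where we used Jensen's inequality. This forces $\P(Y=0)>0$.
\end{proof}

\begin{rem}
Let $p$ be fixed and $k$ even. Since $S(0)=1$, Theorem \ref{main2} gives $M\sim\widetilde M$ when $k\to\infty$ and $k=o(n)$, in agreement with the result of \cite{PYY} for fixed $k$. This range cannot be extended to small linear $k$: if $k/n\to\alpha\in(0,2\min(p,q))$, then $M/\widetilde M$ tends to a limit in $[\frac12,1)$. If $2p<\alpha<1$, then $M/\widetilde M$ is exponentially small, by Lemma \ref{tail} and (\ref{psi2}). We have not determined the best constant in (\ref{m1}), nor the behavior of $M/M^*$ at the transition $\gamma=q$ beyond the bounds (\ref{m1}).
\end{rem}

\end{document}
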